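\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\GG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Asymptotics of the number of shifted tableaux]{Asymptotics of the number of shifted tableaux and of the total spin degree of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standard Young tableaux with $n$ boxes are equinumerous with involutions, and their asymptotic number is classical. We solve the corresponding problem for shifted tableaux, for which no such formula is available. The number of standard shifted tableaux with $n$ boxes is equivalent to
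$$C_1\,n^{\frac{1}{32}+\frac{(\log 2)^2}{8\pi^2}}\left(\frac{n}{2\E}\right)^{n/2}\E^{\left(\frac12+\frac{\log 2}{\pi}\right)\sqrt{2n}},$$
and the sum of the degrees of the irreducible spin characters of $\sym_n$ is equivalent to $C_2\,n^{1/32}(n/\E)^{n/2}\E^{\sqrt{n/2}}$. The constants $C_1\approx 0.639$ and $C_2\approx 0.860$ are explicit in terms of Barnes' $G$-function. Both estimates are cases of a formula with an arbitrary positive weight per row, which also gives a central limit theorem for the number of rows. The proof rests on a quadratic identity between the generating functions of shifted tableaux and a Fredholm determinant related to the Bessel kernel.
\end{abstract}
\maketitle

\section{Sums of character degrees and associated counts of tableaux}

\subsection{The total degree of a finite group}
Let $H$ be a finite group. Its \textbf{total degree} $\sum_\chi\chi(1)$ is the dimension of a representation that contains each irreducible exactly once. The usual way to evaluate it is the formula of Frobenius and Schur
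$$\sum_{\chi}\nu(\chi)\,\chi(1)=\mathrm{card}\{h\in H\mid h^2=1\},$$
where $\nu(\chi)$ is $1$, $0$ or $-1$ according as $\chi$ is of real, complex or quaternionic type. For $\sym_n$ every indicator is $1$. The number of standard Young tableaux with $n$ boxes is therefore the number of involutions, which by \cite{CHM51} is equivalent to $2^{-1/2}(n/\E)^{n/2}\E^{\sqrt n-1/4}$.

For the double covers of the symmetric groups all three types occur. Counting the square roots of the identity then gives only a signed sum of degrees.

\subsection{Spin characters and known results on shifted tableaux}
A partition $\lambda=(\lambda_1>\cdots>\lambda_\ell>0)$ with distinct parts is called \textbf{strict}. We write $\ell=\ell(\lambda)$ for its length, and $\mathcal S_n$ for the set of strict partitions of size $n$. The number of standard tableaux of shifted shape $\lambda\in\mathcal S_n$ is (\cite{Sch11}, \cite{Thr52})
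\begin{equation}\label{schur}
g^\lambda=\frac{n!}{\lambda_1!\cdots\lambda_\ell!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\end{equation}
If $n-\ell$ is even, $\lambda$ labels one irreducible spin character of a double cover of $\sym_n$, of degree $2^{(n-\ell)/2}g^\lambda$. If $n-\ell$ is odd, it labels two, each of degree $2^{(n-\ell-1)/2}g^\lambda$. These are all the irreducible spin characters (\cite{Sch11}, \cite{Ste89}).

The total numbers of shifted tableaux $s_n=\sum_{\lambda\in\mathcal S_n}g^\lambda$ form the sequence $1,1,2,3,6,12,27,63,\ldots$ of \cite{OEIS}. The earlier results closest to the problem of estimating them are the following.
\begin{enumerate}
\item \textbf{Sums of squares.} Schur's identity $\sum_{\lambda\in\mathcal S_n}2^{n-\ell(\lambda)}(g^\lambda)^2=n!$ has a bijective proof by shifted insertion (\cite{Sag87}). Since $\mathrm{card}\,\mathcal S_n=\E^{O(\sqrt n)}$, it determines $s_n$ up to a factor $\E^{O(\sqrt n)}$.
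\item \textbf{A sum with complex weights.} Kawanaka found a Littlewood identity for Schur's $Q$-functions, see \cite[Theorem 7.1]{Oka19}. Its exponential specialization reads
\begin{equation}\label{kawanaka}
\sum_{\lambda\text{ strict}} z_0^{\ell(\lambda)}g^\lambda\,\frac{t^{|\lambda|}}{|\lambda|!}=\exp\left(z_0t+\frac{t^2}{4}\right),\qquad z_0=\frac{1+\I}{2}.
\end{equation}
The terms oscillate, so this does not evaluate any sum with positive weights.
\item \textbf{Extremal and typical shapes.} Bernstein, Henke and Regev studied the shapes that maximize $g^\lambda$ (\cite{BHR07}). Degans recently determined the limit shape of a random strict partition under several weights, including $g^\lambda$ (\cite{Deg26}).
\end{enumerate}
To our knowledge, no asymptotic equivalent of $s_n$ or of the total spin degree has been obtained before. We give both, with their constants, in Theorem \ref{main} and Corollary \ref{spin}.

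\subsection{The weighted count and its generating function}
The two problems differ essentially by a weight attached to each row.

\begin{definition}[Weighted count of shifted tableaux]
For $z\in\C$, we set
$$s_n(z)=\sum_{\lambda\in\mathcal S_n}z^{\ell(\lambda)}g^\lambda,\qquad Z(t,z)=\sum_{n\ge0}s_n(z)\,\frac{t^n}{n!}=\sum_{\ell\ge0}z^\ell Z_\ell(t).$$
We split $Z=P+zR$, with $P=\sum_{j\ge0}z^{2j}Z_{2j}$ and $R=\sum_{j\ge0}z^{2j}Z_{2j+1}$.
\end{definition}

These series are entire by \eqref{schur}. Throughout the paper, for $z>0$, we put
\begin{equation}\label{parameters}
\kappa=2z^2,\qquad\theta=\log\kappa,\qquad c=\frac12+\frac{\theta}{\pi},\qquad\beta=\beta(\theta)=\frac18+\frac{\theta^2}{2\pi^2}.
\end{equation}
With $G$ denoting Barnes' function, we also put
$$\GG(\theta)=\frac{1}{G(\frac12)\,G(\frac32)}\prod_{\pm}G\!\left(\frac34\pm\frac{\I\theta}{2\pi}\right)G\!\left(\frac54\pm\frac{\I\theta}{2\pi}\right).$$

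\section{Pfaffians and determinants attached to the generating function}

In this section we express a quadratic form in $P$ and $R$ as a Fredholm determinant, and we relate the underlying operator to the Bessel kernel. The operator is given by the matrix
$$K_{ab}=\frac{t^{a+b+1}}{a!\,b!\,(a+b+1)}=\int_0^t\frac{s^a}{a!}\,\frac{s^b}{b!}\,ds,\qquad a,b\in\N=\{0,1,2,\ldots\}.$$
For $t>0$ it is positive and of trace class on $\ell^2(\N)$.

\subsection{A quadratic identity}
As in the treatment of the orthogonal matrix ensembles in \cite{TW96}, we compare the square of a Pfaffian with a simpler determinant through a perturbation of finite rank.

\begin{theorem}[Quadratic identity for the even and odd parts]\label{quadratic}
For all $t$ and $z$,
$$P^2+(1+2z^2)\,PR+z^2R^2=\E^t\det(I+2z^2K).$$
\end{theorem}

\begin{proof}
It suffices to prove the identity modulo $t^{N+1}$ for every $N$. We work over the ring $\C[z,t]/(t^{N+1})$, with vectors and matrices indexed by $0,\ldots,N-1$. The index $a$ stands for the part $a+1$, and $\kappa=2z^2$.

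Let $T$ be the shift matrix, $T_{ab}=\delta_{a,b+1}$. Let $e_0$ be the first basis vector and $\one$ the vector of ones. Put $v_a=t^{a+1}/(a+1)!$ and
$$A_{ab}=v_av_b\,\frac{a-b}{a+b+2},\qquad S_{ab}=\mathrm{sgn}(b-a).$$
Comparing entries, one checks that
\begin{gather}
Ke_0=v,\qquad KT+T^\top K=vv^\top,\qquad KT-T^\top K=A,\label{relK}\\
TT^\top=I-e_0e_0^\top,\qquad(I-T)\one=e_0,\qquad(I-T)(\one\one^\top-S)=I+T.\label{relT}
\end{gather}
We compute in two ways the determinant of
$$L=I+z^2(S-\one\one^\top)(A-vv^\top)+(1+\kappa)\,\one v^\top.$$

Since $A-vv^\top=-2T^\top K$, the relations \eqref{relK} and \eqref{relT} give
\begin{align*}
(I-T)L&=I-T+\kappa(I+T)T^\top K+(1+\kappa)\,e_0v^\top\\
&=I-T+e_0v^\top+\kappa(K+T^\top K)\\
&=(I+\kappa K)(I-T+e_0v^\top)=(I+\kappa K)(I-T)(I+\one v^\top).
\end{align*}
As $1+v^\top\one=\E^t$, we obtain $\det L=\E^t\det(I+\kappa K)$.

For the second computation we use the minor summation formula (\cite{IW95}, \cite{Oka19}): if $X$ and $Y$ are skew-symmetric matrices of the same size, then
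$$\det(I+XY)=\Bigg(\sum_{\mathrm{card}\,J\text{ even}}\Pf(X_J)\,\Pf(-Y_J)\Bigg)^{2},$$
where $X_J$ and $Y_J$ are principal submatrices. We also use Schur's Pfaffian $\Pf\big(\frac{x_j-x_i}{x_j+x_i}\big)=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i}$, for an even number of variables.

Take $X=z^2S$, $Y=A$, and put $M=I+XA$. If $J$ encodes the strict partition $\lambda$, then $\Pf(X_J)=z^{\ell(\lambda)}$, and $\Pf(-A_J)=g^\lambda t^{|\lambda|}/|\lambda|!$ by \eqref{schur}. Hence $\det M=P^2$. If we add an index for a part equal to zero, the same formula gives
$$\det\left(I+\begin{pmatrix}0&\delta\one^\top\\-\delta\one&X\end{pmatrix}\begin{pmatrix}0&-v^\top\\v&A\end{pmatrix}\right)=(P+\delta R)^2.$$
Put $\rho=v^\top M^{-1}\one$. The logarithmic derivative of the left side at $\delta=0$ is $\rho+\one^\top(I-AM^{-1}X)v$. This equals $2\rho$, because $I-AM^{-1}X=(I+AX)^{-1}=(M^{-1})^\top$. Therefore
$$\rho=R/P,\qquad\one^\top AM^{-1}Xv=\one^\top v-\rho.$$

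Now $L=M-(Xv)v^\top+\one w^\top$, with $w^\top=-z^2\one^\top A+(1+\kappa+z^2\one^\top v)\,v^\top$. The matrices $M^{-1}X$ and $AM^{-1}$ are skew-symmetric, so $v^\top M^{-1}Xv=\one^\top AM^{-1}\one=0$. The formula for a perturbation of rank two yields
$$\det L=P^2\det\begin{pmatrix}1&\rho\\z^2(\one^\top v-\rho)&1+(1+\kappa+z^2\one^\top v)\rho\end{pmatrix}=P^2\big(1+(1+\kappa)\rho+z^2\rho^2\big).\qedhere$$
\end{proof}

\subsection{Relation with the Bessel kernel}
Let $\mu$ be an ordinary partition with the Poissonized Plancherel law $\E^{-t^2}(t^{|\mu|}f^\mu/|\mu|!)^2$, where $f^\mu$ is the number of standard tableaux of shape $\mu$. Its size is a Poisson variable of mean $t^2$. Let $d$ be the side of its Durfee square, and for $u\in\R$ set
$$\Lambda(t,u)=\log\esper[\E^{ud}].$$
Let $B_t$ be the operator on $L^2(0,4t^2)$ given by the \textbf{Bessel kernel} of order zero, $\frac14\int_0^1J_0(\sqrt{xs})\,J_0(\sqrt{ys})\,ds$. The next lemma collects known facts from \cite{BOO00} and \cite{MNS19}. We include the argument to fix the normalizations.

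\begin{lemma}[Generating function of the Durfee square]\label{durfee}
For $t>0$ and $u\in\R$,
$$\E^{-t^2}\det(I+\E^uK^2)=\E^{\Lambda(t,u)}=\det\big(I+(\E^u-1)B_t\big).$$
\end{lemma}

\begin{proof}
If $\mu$ has Frobenius coordinates $(a_1,\ldots,a_d\,|\,b_1,\ldots,b_d)$, Giambelli's formula gives $t^{|\mu|}f^\mu/|\mu|!=\det(K_{a_ib_j})$. The first equality follows by the Cauchy--Binet formula.

By \cite{BOO00}, the points $\mu_i-i$ form a determinantal process with kernel $\sum_{k\ge1}J_{a+k}(2t)J_{b+k}(2t)$. Exactly $d$ of them are nonnegative. So $\E^\Lambda=\det(I+(\E^u-1)H^2)$, where $H=(J_{a+b+1}(2t))_{a,b\in\N}$.

Let $H_0$ have entries $t^{a+b+1}/(a+b+1)!$, and let $U$ be upper triangular with entries $(-t)^{b-a}/(b-a)!$. The first operator is of trace class and the second is bounded. One has $UH_0=H$ and $(H_0U)_{ab}=(-1)^bK_{ab}$. Exchanging the two factors of a product preserves the nonzero eigenvalues. By the integral form of $K$, those of $H$ are therefore the nonzero eigenvalues of the kernel $\sum_b(-1)^b(ss')^b/b!^2=J_0(2\sqrt{ss'})$ on $L^2(0,t)$. The square of this last operator becomes $B_t$ under the change of variable $x=4ts$.
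\end{proof}

\section{Estimates of Fredholm determinants and asymptotics of the generating function}

We shall use two published results on the Bessel determinant. The first is due to Bothner, Its and Prokhorov \cite{BIP19}; for all real $u$, see Charlier \cite[Theorem 1.1]{Cha21}. For fixed $u\in\R$ and $t\to\infty$,
\begin{equation}\label{bessel}
\Lambda(t,u)=\frac{2ut}{\pi}+\frac{u^2}{4\pi^2}\log(8t)+\log\left|G\!\left(1+\frac{\I u}{2\pi}\right)\right|^2+o(1).
\end{equation}

The second is the Painlev\'e representation of Tracy and Widom \cite[Section I]{TW94}. Write their variable as $s=4t^2$ and their function $q$ as $\sin\psi$. Then
\begin{equation}\label{painleve}
\partial_t\Lambda=-\frac t2\,(\psi'^2+4\sin^2\psi),\qquad\psi''+\frac{\psi'}{t}=-2\sin2\psi,
\end{equation}
where $\psi$ is the even analytic solution with $\sin^2\psi(0)=1-\E^u$. The Taylor coefficients in $t$ of both sides of the first equation are entire functions of $\psi(0)$. Hence \eqref{painleve} also holds for $u>0$, with $\psi$ purely imaginary: first near $t=0$, and then for all $t>0$ by analyticity.

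\subsection{A bound that is uniform in the parameter}
We need to integrate \eqref{bessel} over the whole line $u\in\R$, and this requires a dominating function.

\begin{lemma}[Polynomial bound on the remainder]\label{uniform}
There is an absolute constant $C$ such that, for all $t\ge1$ and $u\in\R$,
$$\left|\Lambda(t,u)-\frac{2ut}{\pi}-\frac{u^2}{4\pi^2}\log t\right|\le C(1+|u|)^C.$$
\end{lemma}

\begin{proof}
Assume $u\ne0$, and put $\varepsilon=\mathrm{sgn}\,u$ and $M=2+u^2$. Since $d^2\le|\mu|$, we have $|u|d\le u^2t/4+|\mu|/t$. The Cauchy--Schwarz inequality gives $\Lambda(t,u)+\Lambda(t,-u)\ge0$. So for $t\ge1$,
\begin{equation}\label{apriori}
|\Lambda(t,u)|\le\Lambda(t,|u|)\le\frac{u^2t}{4}+t^2(\E^{1/t}-1)\le Mt.
\end{equation}
This proves the lemma for $1\le t\le M$. We now assume $t\ge M$. In the rest of the proof, the implied constants are bounded by a fixed polynomial in $M$.

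If $u<0$, take $\psi(0)\in(0,\pi/2)$ and put $\Phi(\psi)=\sin^2\psi$. If $u>0$, replace $\psi$ by $\I\psi$ and put $\Phi(\psi)=\sinh^2\psi$. In both cases $\psi$ is real, and \eqref{painleve} becomes
$$\psi''+\frac{\psi'}t=-2\Phi'(\psi),\qquad\partial_t\Lambda=\varepsilon h,\qquad h=\frac t2\big(\psi'^2+4\Phi(\psi)\big).$$
One has $(h/t)'=-\psi'^2/t\le0$. Thus $\psi$ exists for all $t>0$, and $|\psi|<\pi/2$ when $u<0$. Moreover $|\Lambda(t,u)|=\int_0^th\ge t\,h(t)/2$, so $h(t)\le2M$ by \eqref{apriori}. It follows that
$$|\psi|,\ |\psi'|\le2\sqrt{M/t}\le2.$$

Put $h_1=h+\frac12\psi\psi'+\frac1{4t}\psi^2$. Since $\Phi(\psi)=\psi^2+\varepsilon\psi^4/3+\cdots$, differentiation gives
\begin{equation}\label{adiabatic}
h_1'=2\Phi(\psi)-\psi\,\Phi'(\psi)-\frac{\psi^2}{4t^2}=-\frac{2\varepsilon}{3}\,\psi^4+O(t^{-3}).
\end{equation}
Hence $h=h_\infty+O(1/t)$ for some $h_\infty\in[0,2M]$. Consequently $\psi'^2=2h_\infty/t-4\psi^2+O(t^{-2})$. Together with $\psi''=-4\psi+O(t^{-3/2})$, this gives
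$$(\psi^3\psi')'=\frac{6h_\infty\psi^2}{t}-16\psi^4+O(t^{-3}),\qquad\left(\frac{\psi\psi'}{t}\right)'=\frac{2h_\infty}{t^2}-\frac{8\psi^2}{t}+O(t^{-3}).$$
Eliminating $\psi^2/t$ and integrating, we get $\int_t^\infty\psi^4=3h_\infty^2/(32t)+O(t^{-2})$. Then \eqref{adiabatic} yields
$$h=h_\infty+\frac{\varepsilon h_\infty^2}{16t}-\frac14(\psi^2)'+O(t^{-2}).$$
We integrate from $M$ to $t$, and use \eqref{apriori} at the point $M$:
$$\Lambda(t,u)=\varepsilon h_\infty t+\frac{h_\infty^2}{16}\log t+O(1).$$
Comparison with \eqref{bessel} shows that $\varepsilon h_\infty=2u/\pi$, which ends the proof.
\end{proof}

\subsection{Asymptotics of the determinant}
Lemma \ref{durfee} involves $K^2$, whereas Theorem \ref{quadratic} involves $K$. The positivity of $K$ lets us pass from one to the other.

\begin{proposition}[Asymptotics of the determinant]\label{determinant}
As $t\to\infty$, locally uniformly in $\theta\in\R$,
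$$\det(I+\E^\theta K)\sim\GG(\theta)\,(4t)^{\beta(\theta)}\exp\left(\frac{t^2}{2}+\frac{2\theta t}{\pi}\right).$$
\end{proposition}

\begin{proof}
For $a\ge0$ one has $\int_0^\infty\frac{\log(1+a^2s^2)}{1+s^2}\,ds=\pi\log(1+a)$. We apply this to each eigenvalue of $\E^\theta K$, put $s=\E^{y-\theta}$, and sum by monotone convergence. With Lemma \ref{durfee}, we obtain
$$\log\det(I+\E^\theta K)=\int_\R\frac{t^2+\Lambda(t,2y)}{2\pi\cosh(y-\theta)}\,dy.$$
The measure $dy/(2\pi\cosh y)$ is even, with mass $1/2$ and second moment $\pi^2/8$. By \eqref{bessel}, Lemma \ref{uniform} and dominated convergence, the integral equals
\begin{equation}\label{average}
\frac{t^2}2+\frac{2\theta t}{\pi}+\beta(\theta)\log(8t)+\int_\R\frac{\log|G(1+\I y/\pi)|^2}{2\pi\cosh(y-\theta)}\,dy+o(1).
\end{equation}
The error is locally uniform in $\theta$, because $\cosh(y-\theta)\ge\E^{-|\theta|}\cosh y$.

It remains to evaluate the last integral. The function $f(\theta)=\log\GG(\theta)-\beta(\theta)\log2$ is holomorphic and of polynomial growth in the strip $|\mathrm{Im}\,\theta|\le\pi/2$. The duplication formula for Barnes' function states that $G(2x)$ is a constant multiple of $2^{2x^2-3x}\pi^{-x}G(x)G(x+\frac12)^2G(x+1)$. We apply it at $x=\frac12\pm\frac{\I y}{2\pi}$ and fix the constant by setting $y=0$. This gives
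$$f\left(y+\frac{\I\pi}2\right)+f\left(y-\frac{\I\pi}2\right)=\log\left|G\left(1+\frac{\I y}\pi\right)\right|^2\qquad(y\in\R).$$
By the residue theorem, applied to $f(w)/\sinh(w-\theta)$ on the strip, the integral in \eqref{average} equals $f(\theta)$.
\end{proof}

\subsection{Equidistribution of the number of rows}
To extract $Z=P+zR$ from the quadratic identity, we need to know that even and odd lengths carry asymptotically the same weight.

\begin{theorem}[Asymptotics of the generating function]\label{poisson}
As $t\to\infty$, locally uniformly in $z>0$,
$$Z(t,z)\sim\sqrt{\frac{4z\,\GG(\theta)}{2z^2+2z+1}}\;(4t)^{\beta/2}\exp\left(\frac{t^2}4+ct\right).$$
Moreover, $Z(t,\zeta z)=o(Z(t,z))$ for each fixed $\zeta\ne1$ of modulus $1$.
\end{theorem}

The proof relies on the following lemma. Its argument is in the spirit of the cell transfer of \cite{LP07}; see \cite{BKM24} for related log-concavity results on discrete ensembles.

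\begin{lemma}[Log-concavity in the number of rows]\label{logconcave}
For $t>0$ and $\ell\ge1$, one has $Z_{\ell-1}(t)\,Z_{\ell+1}(t)\le Z_\ell(t)^2$.
\end{lemma}

\begin{proof}
The sequences $x=(x_0>x_1>\cdots>x_\ell)$ in $\N\cup\{\infty\}$ form a distributive lattice under coordinatewise maximum and minimum. We give them the weight
$$W(x)=\prod_i\frac{t^{x_i}}{x_i!}\prod_{i<j}\frac{x_i-x_j}{x_i+x_j},$$
where every factor that involves an infinite coordinate is read as $1$. On the region $x>y\ge0$,
$$\partial_x\partial_y\log\frac{x-y}{x+y}=\frac1{(x-y)^2}+\frac1{(x+y)^2}>0.$$
So each pair factor is log-supermodular, and this persists in the limit $x\to\infty$. Therefore $W(x)W(x')\le W(x\vee x')W(x\wedge x')$. The four functions theorem \cite{AD78}, applied to finite truncations of the lattice, then gives
$$W(\mathcal A)\,W(\mathcal B)\le W(\mathcal A\vee\mathcal B)\,W(\mathcal A\wedge\mathcal B)$$
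for all subsets $\mathcal A$ and $\mathcal B$.

Take $\mathcal A=\{x_0<\infty,\ x_\ell>0\}$ and $\mathcal B=\{x_0=\infty,\ x_\ell=0\}$. By \eqref{schur}, their weights are $Z_{\ell+1}$ and $Z_{\ell-1}$. The joins lie in $\{x_0=\infty,\ x_\ell>0\}$ and the meets lie in $\{x_0<\infty,\ x_\ell=0\}$. Each of these two sets has weight $Z_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
By Lemma \ref{logconcave}, the probabilities $p_\ell=z^\ell Z_\ell(t)/Z(t,z)$ form a log-concave sequence. We claim that $\max_\ell p_\ell\to0$, locally uniformly in $z$.

Since $P$ and $R$ are positive, Theorem \ref{quadratic} shows that $Z(t,z)^2$ and $\E^t\det(I+\kappa K)$ have the same order of magnitude. By Proposition \ref{determinant}, for each fixed $\delta>0$,
\begin{equation}\label{spread}
\Big(\sum_\ell p_\ell\,\E^{\delta\ell}\Big)\Big(\sum_\ell p_\ell\,\E^{-\delta\ell}\Big)=\frac{Z(t,z\E^\delta)\,Z(t,z\E^{-\delta})}{Z(t,z)^2}\asymp t^{2\delta^2/\pi^2}\longrightarrow\infty.
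\end{equation}
Suppose that, along a sequence with $t\to\infty$ and $z$ in a compact subset of $(0,\infty)$, the largest probability $p_m$ stays above some $\eta>0$. Put $J=\lceil2/\eta\rceil$. Unimodality gives $p_{m\pm J}\le1/J\le p_m/2$, and log-concavity then gives $p_{m+j}\le2^{1-|j|/J}$ for all $j$. The left side of \eqref{spread} is unchanged if $\E^{\pm\delta\ell}$ is replaced by $\E^{\pm\delta(\ell-m)}$. It is therefore bounded for $\delta=1/(2J)$. This contradiction proves the claim.

By unimodality,
$$\Big|(1-\zeta)\sum_\ell p_\ell\,\zeta^\ell\Big|\le\sum_\ell|p_\ell-p_{\ell-1}|=2\max_\ell p_\ell\longrightarrow0,$$
which is the second assertion. For $\zeta=-1$ it gives $P\sim zR\sim Z/2$. Theorem \ref{quadratic} now reads
$$\frac{2z^2+2z+1}{4z}\,Z(t,z)^2\sim\E^t\det(I+\kappa K),$$
and Proposition \ref{determinant} gives the first assertion.
\end{proof}

\section{Asymptotics of the number of shifted tableaux and of the total spin degree}

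We now come to the main result. The notation is that of \eqref{parameters}.

\begin{theorem}[Asymptotic number of shifted tableaux]\label{main}
As $n\to\infty$, locally uniformly in $z>0$,
$$s_n(z)\sim\sqrt{\frac{2z\,\GG(\theta)}{2z^2+2z+1}}\;(32n)^{\beta/4}\left(\frac n{2\E}\right)^{n/2}\exp\left(c\sqrt{2n}-\frac{c^2}2\right).$$
Moreover, $s_n(\zeta z)=o(s_n(z))$ for each fixed $\zeta\ne1$ of modulus $1$.
\end{theorem}

Theorem \ref{poisson} concerns only real values of $t$, so we shall recover the coefficients by a Tauberian argument. The regularity that this requires comes from the branching rules. All the estimates of this section are locally uniform in $z>0$.

\subsection{Regularity of the coefficients}
Write $\lambda\nearrow\lambda'$ if the strict partition $\lambda'$ is obtained from $\lambda$ by adding one box. The branching rules (\cite[Section III.8]{Mac95}) are
$$g^{\lambda'}=\sum_{\lambda\nearrow\lambda'}g^\lambda,\qquad(|\lambda|+1)\,g^\lambda=\sum_{\lambda\nearrow\lambda'}2^{1+\ell(\lambda)-\ell(\lambda')}g^{\lambda'}.$$
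Let $k=k(\lambda)$ be the number of maximal runs of consecutive integers among the parts of $\lambda$, and let $m=m(\lambda)\in\{0,1\}$ be the multiplicity of the part $1$. There are $k$ ways to add a box without changing the length, and $1-m$ ways to create a row. There are $k-m$ ways to remove a box without changing the length, and $m$ ways to delete a row. Hence, for every complex $w\ne0$ and $n\ge1$,
\begin{align}
s_{n+1}(w)&=\sum_{\lambda\in\mathcal S_n}w^{\ell(\lambda)}g^\lambda\,\big(k+w(1-m)\big),\label{up}\\
\frac n2\,s_{n-1}(w)&=\sum_{\lambda\in\mathcal S_n}w^{\ell(\lambda)}g^\lambda\left(k-m+\frac m{2w}\right).\label{down}
\end{align}

\begin{lemma}[Comparison of consecutive coefficients]\label{regular}
For $z>0$ and $|\zeta|=1$,
\begin{align*}
s_{n+1}(z)&=\big(\sqrt{n/2}+O(1)\big)\,s_n(z),\\
s_{n+1}(\zeta z)&=\sqrt{n/2}\;s_n(\zeta z)+O\big(n^{1/4}s_n(z)\big),\\
s_{n+2}(\zeta z)&=\tfrac{n+1}2\,s_n(\zeta z)+O\big(n^{1/2}s_n(z)\big).
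\end{align*}
\end{lemma}

\begin{proof}
Subtracting \eqref{down} from \eqref{up}, at rank $n+1$, gives
\begin{equation}\label{twostep}
s_{n+2}(\zeta z)=\tfrac{n+1}2\,s_n(\zeta z)+O(s_{n+1}(z)).
\end{equation}
Let $\esper_n$ be the expectation for the law $z^{\ell(\lambda)}g^\lambda/s_n(z)$ on $\mathcal S_n$. Put $\omega=k+z(1-m)$ and $r_n=s_{n+1}(z)/s_n(z)=\esper_n[\omega]$. Adding a box changes $\omega$ by at most $1+z$. So two applications of the first branching rule give
$$r_nr_{n+1}=\esper_n[\omega^2]+O(r_n).$$
On the other hand, \eqref{twostep} with $\zeta=1$ gives $r_nr_{n+1}=\frac{n+1}2+O(r_n)$. Therefore
$$r_n^2\le\esper_n[\omega^2]=\tfrac{n+1}2+O(r_n),$$
and $r_n\le\sqrt{n/2}+O(1)$. In turn, $r_{n+1}=\frac{n+1}{2r_n}+O(1)\ge\sqrt{n/2}-O(1)$. This proves the first estimate, and the third follows from \eqref{twostep}.

Finally, $\esper_n[\omega^2]-r_n^2=O(\sqrt n)$, so $\esper_n|k-\sqrt{n/2}|=O(n^{1/4})$. Inserting this in \eqref{up}, with $w=\zeta z$, gives the second estimate.
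\end{proof}

\subsection{A Tauberian argument}
The proof below follows Wiener's approach to the Tauberian theorem for Borel summation, see \cite[Chapter XII]{Har49}.

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge1$, put
$$y_n=\sqrt{2n},\qquad a_n=\left(\frac n{2\E}\right)^{n/2}y_n^{\beta/2}\,\E^{cy_n},\qquad q_n=\frac{s_n(\zeta z)}{a_n}.$$
We have to show that $q_n$ tends to $q$, where
$$q=2^\beta\E^{-c^2/2}\sqrt{\frac{2z\,\GG(\theta)}{2z^2+2z+1}}\quad\text{if }\zeta=1,\qquad q=0\quad\text{otherwise}.$$

By Stirling's formula,
$$\frac{a_nt^n}{n!}=\frac{1+O(1/n)}{\sqrt\pi\,y_n}\;y_n^{\beta/2}\,\E^{\varphi(y_n)+cy_n},\qquad\varphi(y)=\frac{y^2}4-\frac{y^2}2\log\frac yt.$$
For bounded $x$ one has $\varphi(t+x)=t^2/4-x^2/2+O(1/t)$. For all $x>-t$ one has $\varphi(t+x)\le t^2/4-c_0x^2$, with an absolute constant $c_0>0$. Since $y_{n+1}-y_n\sim1/y_n$, comparison with an integral gives
$$U(t):=\sum_{n\ge1}\frac{a_nt^n}{n!}\sim\sqrt2\;t^{\beta/2}\exp\left(\frac{t^2}4+ct+\frac{c^2}2\right).$$
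It also shows that, under the probabilities $\pi_t(n)=a_nt^n/(n!\,U(t))$, the variable $y_n-t$ converges in law to $\mathcal N(c,1)$. Theorem \ref{poisson} now says that
\begin{equation}\label{borel}
\sum_{n\ge1}\pi_t(n)\,q_n\longrightarrow q\qquad(t\to\infty).
\end{equation}

We first check that $(q_n)$ is bounded. As $|s_n(\zeta z)|\le s_n(z)$, we may assume for this that $\zeta=1$. Since $a_{n+1}/a_n=\sqrt{n/2}+O(1)$, Lemma \ref{regular} gives $q_{n+1}/q_n=1+O(n^{-1/2})$. Thus $q_{n'}\asymp q_n$ whenever $|y_{n'}-y_n|\le1$. For $t=y_n$, the $\pi_t$-mass of these indices $n'$ is bounded below. So \eqref{borel} implies $q_n=O(1)$.

For any $\zeta$, the last two estimates of Lemma \ref{regular} now give $q_{n+1}-q_n=O(n^{-1/4})$ and $q_{n+2}-q_n=O(n^{-1/2})$. Hence
\begin{equation}\label{lipschitz}
|q_{n'}-q_n|=O\big(y_{n'}-y_n+n^{-1/4}\big)\qquad(n'\ge n).
\end{equation}
Let $n_j\to\infty$, and consider the step functions $Q_j(x)=q_{\lfloor(y_{n_j}+x)^2/2\rfloor}$. By \eqref{lipschitz} and a diagonal extraction, a subsequence converges locally uniformly on $\R$ to a bounded Lipschitz function $Q$. Taking $t=y_{n_j}+b$ in \eqref{borel}, we obtain
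$$\frac1{\sqrt{2\pi}}\int_\R Q(x+b)\,\E^{-(x-c)^2/2}\,dx=q\qquad\text{for every }b\in\R.$$
The Fourier transform of a Gaussian density does not vanish. By Wiener's theorem, its translates span a dense subspace of $L^1(\R)$, so $Q$ is the constant $q$. In particular $q_{n_j}=Q_j(0)\to q$ along the subsequence. As $(n_j)$ was arbitrary, $q_n\to q$.

All the estimates used are locally uniform in $z$. The argument therefore applies unchanged if $z$ depends on $j$ and converges in $(0,\infty)$, which gives the local uniformity.
\end{proof}

\begin{example}
For $z=1$ we have $\theta=\log2$, and we obtain the first formula of the abstract, with
$$C_1=\sqrt{\tfrac25\,\GG(\log2)}\;32^{\beta/4}\,\E^{-c^2/2}\approx0.639.$$
The exact values $s_8=63$, $s_{16}=250487$ and $s_{32}=502520979828775$ are listed in \cite{OEIS}. Their ratios to the asymptotic formula are about $1.090$, $1.066$ and $1.044$.
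\end{example}

\subsection{Spin degrees and a central limit theorem}
We return to the question of Section 1.

\begin{corollary}[Asymptotics of the total spin degree]\label{spin}
The sum of the degrees of the irreducible spin characters of $\sym_n$ is equivalent to
$$C_2\,n^{1/32}\left(\frac n\E\right)^{n/2}\E^{\sqrt{n/2}},\qquad C_2=2^{-27/32}\,\E^{-1/8}\,G(\tfrac34)\,G(\tfrac54)\sqrt{\frac{1+\sqrt2}{G(\frac12)\,G(\frac32)}}\approx0.860.$$
\end{corollary}

\begin{proof}
Put $z=2^{-1/2}$. A partition $\lambda\in\mathcal S_n$ contributes $2^{n/2}z^\ell g^\lambda$ if $n-\ell$ is even, and $\sqrt2$ times as much if $n-\ell$ is odd. The sum is therefore
$$2^{n/2}\left(\frac{1+\sqrt2}2\,s_n(z)+(-1)^n\,\frac{1-\sqrt2}2\,s_n(-z)\right).$$
We apply both parts of Theorem \ref{main}, with $\theta=0$, $c=1/2$ and $\beta=1/8$.
\end{proof}

For $n=8$ the sum is $512$, and the formula gives about $509$.

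\begin{corollary}[Fluctuations of the number of rows]
Fix $z>0$, and choose $\lambda\in\mathcal S_n$ with probability $z^{\ell(\lambda)}g^\lambda/s_n(z)$. For $z=1$, this is the shape of a uniform standard shifted tableau with $n$ boxes. Then
$$\frac{\pi}{\sqrt{\log n}}\left(\ell(\lambda)-\frac{2\sqrt{2n}}\pi-\frac{\theta}{2\pi^2}\log n\right)\longrightarrow\mathcal N(0,1)$$
in law, and $\ell(\lambda)$ is asymptotically uniform modulo every fixed integer.
\end{corollary}

\begin{proof}
Replacing $z$ by $z\E^\delta$ replaces $\theta$ by $\theta+2\delta$. If $\delta\to0$ as $n\to\infty$, the local uniformity in Theorem \ref{main} gives
$$\log\esper_n[\E^{\delta\ell}]=\delta\left(\frac{2\sqrt{2n}}\pi+\frac\theta{2\pi^2}\log n\right)+\frac{\delta^2}{2\pi^2}\log n+o(1).$$
Taking $\delta=\pi x/\sqrt{\log n}$ proves the convergence of the Laplace transforms. The last assertion is the second part of Theorem \ref{main}, applied to roots of unity.
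\end{proof}

Two refinements remain open. The numerical values above suggest that the relative error in Theorem \ref{main} is $O(n^{-1/2})$, but the Tauberian argument gives no rate. Secondly, at Kawanaka's point $z_0=(1+\I)/2$ one has formally $\theta=\I\pi/2$, $\beta=0$, $c=z_0$ and $\GG(\theta)=1$, and the equivalent in Theorem \ref{poisson} becomes exactly the right side of \eqref{kawanaka}. We therefore expect both theorems to extend to a sector of complex weights that contains $z_0$.

\begin{thebibliography}{BKM24}
\bibitem[AD78]{AD78} R. Ahlswede and D. E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete}, 43:183--185, 1978.
\bibitem[BHR07]{BHR07} D. Bernstein, A. Henke and A. Regev. Maximal projective degrees for strict partitions. \emph{Electron. J. Combin.}, 14:R59, 2007.
\bibitem[BIP19]{BIP19} T. Bothner, A. Its and A. Prokhorov. On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo--Miwa--Ueno differential. \emph{Adv. Math.}, 345:483--551, 2019.
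\bibitem[BKM24]{BKM24} J. Baslingker, M. Krishnapur and M. Madiman. Log-concavity in one-dimensional Coulomb gases and related ensembles. Preprint, 2024.
\bibitem[BOO00]{BOO00} A. Borodin, A. Okounkov and G. Olshanski. Asymptotics of Plancherel measures for symmetric groups. \emph{J. Amer. Math. Soc.}, 13:481--515, 2000.
\bibitem[Cha21]{Cha21} C. Charlier. Exponential moments and piecewise thinning for the Bessel point process. \emph{Int. Math. Res. Not.}, 2021. arXiv:1812.02188.
\bibitem[CHM51]{CHM51} S. Chowla, I. N. Herstein and W. K. Moore. On recursions connected with symmetric groups I. \emph{Canad. J. Math.}, 3:328--334, 1951.
\bibitem[Deg26]{Deg26} M. Degans. The limit shape of strict partitions of maximal projective degree, and of random shifted diagrams. arXiv:2612.48095.
\bibitem[Har49]{Har49} G. H. Hardy. \emph{Divergent Series}. Oxford University Press, 1949.
\bibitem[IW95]{IW95} M. Ishikawa and M. Wakayama. Minor summation formula of Pfaffians. \emph{Linear Multilinear Algebra}, 39:285--305, 1995.
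\bibitem[LP07]{LP07} T. Lam and P. Pylyavskyy. Cell transfer and monomial positivity. \emph{J. Algebraic Combin.}, 26:209--224, 2007.
\bibitem[Mac95]{Mac95} I. G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.
\bibitem[MNS19]{MNS19} H. Moriya, R. Nagao and T. Sasamoto. Exact large deviation function of spin current for the one dimensional XX spin chain with domain wall initial condition. arXiv:1901.07228.
\bibitem[OEIS]{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, sequence A061343.
\bibitem[Oka19]{Oka19} S. Okada. Pfaffian formulas and Schur $Q$-function identities. \emph{Adv. Math.}, 353, 2019. arXiv:1706.01029.
\bibitem[Sag87]{Sag87} B. E. Sagan. Shifted tableaux, Schur $Q$-functions, and a conjecture of R. Stanley. \emph{J. Combin. Theory Ser. A}, 45:62--103, 1987.
\bibitem[Sch11]{Sch11} I. Schur. \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen. \emph{J. Reine Angew. Math.}, 139:155--250, 1911.
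\bibitem[Ste89]{Ste89} J. R. Stembridge. Shifted tableaux and the projective representations of symmetric groups. \emph{Adv. Math.}, 74:87--134, 1989.
\bibitem[Thr52]{Thr52} R. M. Thrall. A combinatorial problem. \emph{Michigan Math. J.}, 1:81--88, 1952.
\bibitem[TW94]{TW94} C. A. Tracy and H. Widom. Level spacing distributions and the Bessel kernel. \emph{Comm. Math. Phys.}, 161:289--309, 1994.
\bibitem[TW96]{TW96} C. A. Tracy and H. Widom. On orthogonal and symplectic matrix ensembles. \emph{Comm. Math. Phys.}, 177:727--754, 1996.
\end{thebibliography}

\end{document}
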